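\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\BBY}{\Gamma^{\beta}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\rul}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\uu}{\mathbf u}

\title[Classification of Consistent Sandpile Torsor Algorithms]{The Classification of Consistent Sandpile Torsor Algorithms for Regular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sandpile torsor algorithm assigns to each regular matroid with a circuit-cocircuit signature a simply transitive action of its sandpile group on its bases. Ding, McDonough, T\'othm\'er\'esz, and Yuen proved that the Backman--Baker--Yuen algorithm is \emph{consistent} with deletion and contraction. They conjectured that its four sign variants are the only consistent algorithms.

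We prove this conjecture, both for triangulating and for acyclic signatures. The classification holds under weaker hypotheses than conjectured: two of the three consistency axioms already force an algorithm to be one of the four.
\end{abstract}

\maketitle

\section{Introduction}

A connected graph has as many spanning trees as its \emph{sandpile group} has elements. One way to explain this equality is to let the group act simply transitively on the trees. Such an action depends on some extra structure, and it is natural to ask how much freedom remains once that structure is fixed.

For plane graphs, very little remains. Rotor-routing \cite{HLMPPW,CCG} and the Bernardi process \cite{BW} each produce an action that depends only on the embedding, and Baker and Wang showed that the two actions coincide \cite{BW}. Ganguly and McDonough \cite{GM} gave an axiomatic account of this action. They called a family of actions \emph{consistent} if it is compatible with certain deletions and contractions, and they proved that there are exactly four consistent families on plane graphs, all of them variants of rotor-routing.

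For a regular matroid, the embedding is replaced by a \emph{circuit-cocircuit signature} $(\sigma,\sigma^*)$, which selects a direction for every circuit and cocircuit. Backman, Baker, and Yuen \cite{BBY} constructed an action from each \emph{acyclic} signature. Backman, Santos, and Yuen \cite{BSY} and Ding \cite{Ding} extended the construction to the larger class of \emph{triangulating} signatures, and there is also a version for regular orthogonal matroids \cite{BDK}. We refer to the matroid construction as the \emph{BBY algorithm}.

Ganguly and McDonough conjectured that the BBY algorithm is consistent, and that it is unique up to four variants \cite[Conjectures 6.11 and 6.14]{GM}. The first assertion is the main theorem of Ding, McDonough, T\'othm\'er\'esz, and Yuen \cite{DMTY}, who proved it for all triangulating signatures. They posed uniqueness in that setting as \cite[Conjecture 6.1]{DMTY}. To our knowledge, both uniqueness conjectures have remained open. The planar proof moves between spanning trees by exchanging leaf edges, so it does not carry over to matroids.

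In this paper we strengthen the theorem of \cite{DMTY} to a characterization, which proves both uniqueness conjectures.

\subsection{Statement of the Main Theorem}

Let $\mathbf M$ be the class of all oriented regular matroids. More generally, $\mathbf M$ may be any subclass that contains every circuit $U_{n,n+1}$ and is closed under isomorphisms (including reorientations), minors, and parallel extensions. The graphic, cographic, and planar matroids are examples. Fix one of the two kinds of signature, triangulating or acyclic. A \emph{triple} $\M=(M,\sigma,\sigma^*)$ is a matroid $M\in\mathbf M$ together with a signature of that kind.

A \emph{sandpile torsor algorithm} $\Gamma$ assigns to every triple a simply transitive action $\Gamma_{\M}$ of the sandpile group $S(M)$ on the set of bases $\mathbf B(M)$. This group is generated by the classes of \emph{arcs}, which are the elements of $M$ taken with a direction. If the class of the arc $\vec f$ sends $B$ to $B'$, we write $B\step{\vec f}B'$ and call this a \emph{$\Gamma$-step in $\M$}. As in \cite{DMTY}, the algorithm is \emph{consistent} if every such step has the following properties.
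\begin{enumerate}
\item[(C1)] If $e\notin B\cup B'\cup f$, then $B\step{\vec f}B'$ is a $\Gamma$-step in $\M\setminus e$.
\item[(C2)] If $e\in (B\cap B')\setminus f$, then $B\setminus e\step{\vec f}B'\setminus e$ is a $\Gamma$-step in $\M/e$.
\item[(C3)] The bases $B$ and $B'$ coincide outside the connected component of $f$.
\end{enumerate}
We call $\Gamma$ \emph{weakly consistent} if it satisfies (C1) and (C2). Write $\BBY$ for the BBY algorithm, and define its sign variants by
\[\Gamma^{\epsilon,\epsilon^*}_{(M,\sigma,\sigma^*)}:=\BBY_{(M,\epsilon\sigma,\epsilon^*\sigma^*)}\qquad\text{for }\epsilon,\epsilon^*\in\{+,-\}.\]

\begin{thmx}\label{thm:main}
For a sandpile torsor algorithm $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is weakly consistent.
\item $\Gamma$ is consistent.
\item $\Gamma=\Gamma^{\epsilon,\epsilon^*}$ for some $\epsilon,\epsilon^*\in\{+,-\}$.
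\end{enumerate}
The four algorithms in (3) are distinct.
\end{thmx}

The implication $(3)\Rightarrow(2)$ is the theorem of \cite{DMTY}, and we use it as an input. Our contribution is $(1)\Rightarrow(3)$. We do not assume that $\Gamma$ respects isomorphisms, so a priori it may depend on the names and reference directions of the elements. Both this invariance and (C3) are consequences of (C1) and (C2).

As in \cite{GM}, we read off two signs from three-element examples and then argue by induction. The inductive step is different: we enlarge the matroid by adding many parallel copies of each element. The lifts of one basis then form a box of lattice points, a picture suggested by the zonotopal tilings of \cite{BBY}. After a standard application of Ramsey's theorem, every arc acts by translations in the interior of these boxes. Small minors determine the translations, and deleting the copies recovers the original action.

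\subsection{Organization and Conventions of the Paper}

Section~\ref{sec:background} collects the definitions and the results that we quote. Section~\ref{sec:small} introduces parallel copies and treats matroids with at most three elements. Section~\ref{sec:action} describes the translations, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:further} contains two questions.

Ground sets are arbitrary finite subsets of a fixed infinite set of labels. We never delete a coloop or contract a loop. We write $[n]=\{1,\dots,n\}$ and omit braces around singletons. For standard matroid terminology, see \cite{Oxley}.

\section{Background and Notation}\label{sec:background}

\subsection{Regular Matroids and the Sandpile Group}

Let $M$ be represented by a totally unimodular matrix $A$ with columns indexed by $E$. A \emph{signed circuit} is a $\{0,\pm1\}$-vector in the kernel of $A$ whose support is a circuit. \emph{Signed cocircuits} are defined in the same way from the row space. They generate the lattices $\Lambda(M)$ and $\Lambda^*(M)$ of integer vectors in the kernel and the row space, respectively. The \emph{sandpile group}
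\[S(M):=\Z^E/(\Lambda(M)\oplus\Lambda^*(M))\]
has order $|\mathbf B(M)|$ (see \cite{BBY}). An \emph{arc} $\vec f$ on $f\in E$ is the standard basis vector of $f$ or its negative, and $[\vec f]$ is its class. An arc on a loop or a coloop has class zero.

\subsection{Signatures and the BBY Algorithm}

A \emph{circuit signature} $\sigma$ contains one member of each pair $\pm\vec C$ of signed circuits. A \emph{cocircuit signature} $\sigma^*$ does the same for signed cocircuits. Together they assign to each basis $B$ an \emph{orientation} $\beta(B)$, that is, a choice of one arc on every element. An element outside $B$ is directed as in the member of $\sigma$ supported on its fundamental circuit. An element of $B$ is directed as in the member of $\sigma^*$ supported on its fundamental cocircuit.

\begin{defn}
A signed circuit \emph{fits} $B$ if it agrees with $\beta(B)$ on the part of its support outside $B$. A signed cocircuit \emph{fits} $B$ if it agrees with $\beta(B)$ on the part of its support inside $B$. A circuit or cocircuit signature is \emph{triangulating} if it contains every signed circuit, respectively cocircuit, that fits some basis. It is \emph{acyclic} if no nontrivial nonnegative combination of its members is zero. The pair $(\sigma,\sigma^*)$ has one of these properties if both of its members do.
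\end{defn}

This definition of triangulating signatures is from \cite{Ding}. The definition in \cite{DMTY} instead forbids that $\vec C$ fits one basis while $-\vec C$ fits another. The two are equivalent, because a member of a signature fits every basis for which it is fundamental, and $\vec C$ and $-\vec C$ never fit the same basis. Acyclic signatures are triangulating \cite{Ding}. Both properties are preserved by negating a signature and by the duality $(M,\sigma,\sigma^*)\mapsto(M^*,\sigma^*,\sigma)$.

The signatures of a minor are obtained by restricting the members of $\sigma$ and $\sigma^*$ to the smaller ground set and keeping those restrictions that are signed circuits or cocircuits of the minor. The result does not depend on the order of the deletions and contractions.

Two orientations lie in the same \emph{reversal class} if they are related by repeatedly reversing a signed circuit or cocircuit that agrees with the current orientation.

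\begin{thm}[\cite{BBY,BSY,Ding}]\label{thm:BBY}
There is a simply transitive action of $S(M)$ on reversal classes with the following property. If an orientation $\mathcal O$ contains $-\vec f$, then $[\vec f]$ sends the class of $\mathcal O$ to the class of the orientation obtained by reversing $f$. If $(\sigma,\sigma^*)$ is triangulating, then $\beta$ induces a bijection from bases to reversal classes.
\end{thm}

The action $\BBY_{\M}$ is obtained by transporting this action to the bases.

\begin{thm}[{\cite[Theorem 1 and Sections 2--3]{DMTY}}]\label{thm:DMTY}
Triangulating signatures and acyclic signatures are each closed under taking minors, and $\BBY$ is consistent.
\end{thm}

Negating a signature commutes with taking minors, so all four algorithms $\Gamma^{\epsilon,\epsilon^*}$ are consistent.

\subsection{Comparing Two Algorithms}

Let $\Gamma$ be weakly consistent. We call a triple $\M$ \emph{good} if $\Gamma_{\M}=\BBY_{\M}$. For bases of a given triple, write $B\approx B'$ if the same group element sends $B$ to $B'$ in both actions. This is an equivalence relation, and the triple is good exactly when there is a single class. A step shared by the two algorithms joins equivalent bases. Conversely, a $\Gamma$-step between equivalent bases is a $\BBY$-step.

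\begin{lemma}\label{lem:compare}
Let $B\step{\vec f}X$ be a $\Gamma$-step and $B\step{\vec f}Y$ a $\BBY$-step in $\M$. Suppose that a good triple can be obtained by contracting some elements of $(B\cap X\cap Y)\setminus f$ and deleting some elements outside $B\cup X\cup Y\cup f$. Then $X=Y$.
\end{lemma}
\begin{proof}
By (C1) and (C2), both steps pass to the minor. There they have the same start and the same arc, and hence the same end.
\end{proof}

\section{Thickenings and Small Cases}\label{sec:small}

\subsection{Thickening a Triple}

Let $\M$ be a loopless triple on $E$. For each $e\in E$, fix an arc $\vec e$ and choose distinct labels $e_j$ for $j\in\Z$, with $e_0=e$. We call $e_j$ the \emph{copy} of $e$ with \emph{index} $j$. It is \emph{positive} if $j>0$ and \emph{original} if $j=0$.

\begin{defn}
Let $W$ be a finite set of copies that includes a copy of every element. Let $M[W]$ be the oriented matroid on $W$ in which $e_j$ has the same column as $e$, and let $\vec e_j$ be the arc on $e_j$ with the same sign as $\vec e$. The \emph{thickening} $\M[W]$ is $M[W]$ with the following signatures.
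\begin{itemize}
\item The circuit signature consists of the vectors $\vec e_j-\vec e_l$ with $j<l$, and of all vectors obtained from a member of $\sigma$ by replacing each $\vec e$ with one of its copies.
\item The cocircuit signature consists of the vectors obtained from members of $\sigma^*$ by replacing each $\vec e$ with the sum of its copies.
\end{itemize}
If the elements with a copy in $W$ only form a spanning subset of $E$, we define $\M[W]$ by first deleting the other elements from $\M$.
\end{defn}

A \emph{renumbering} is a bijection $W\to W'$ that sends the copies of each element to copies of the same element and preserves their order.

\begin{lemma}\label{lem:thick}
Thickenings have the following properties.
\begin{enumerate}
\item $\M[W]$ is a triple.
\item All copies of an arc $\vec f$ of $M$ have the same class, which we also denote by $[\vec f]$. A step $B\step{\vec f}B'$ of a weakly consistent algorithm in $\M[W]$ is also a step in $\M[W']$, for every $W'\subseteq W$ that contains $B\cup B'$ and a copy of $f$.
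\item Renumberings carry $\BBY$-steps to $\BBY$-steps.
\item If $e_j\in B$ and $e_l$ is the next copy of $e$ in $W$, then $B\step{\vec e}(B\setminus e_j)\cup e_l$ is a $\BBY$-step.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be a basis of $M[W]$ lying over the basis $\bar B$ of $M$. If $e\notin\bar B$ or $e_j\in B$, then $\beta(B)$ directs $e_j$ as $\beta(\bar B)$ directs $e$. Otherwise $B$ contains another copy $e_m$. In that case $\beta(B)$ contains $\vec e_j$ if $j<m$, and it contains $-\vec e_j$ if $j>m$.

(1) Suppose that $(\sigma,\sigma^*)$ is triangulating. If a signed circuit or cocircuit comes from one of $M$ and fits $B$, then the latter fits $\bar B$, so both belong to their signatures. The remaining signed circuits have the form $\vec e_j-\vec e_l$. If such a circuit fits $B$, then $B$ contains a copy $e_m$ with $j\le m\le l$, so $j<l$. Thus the new signatures are triangulating.

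Suppose that $(\sigma,\sigma^*)$ is acyclic, and take a vanishing nonnegative combination of the new signed circuits. Summing the coordinates over the copies of each element shows that only the circuits $\vec e_j-\vec e_l$ with $j<l$ can occur. The functional $\vec e_j\mapsto -j$ is positive on all of these, so the combination is trivial. The new cocircuit signature is the image of an acyclic one under an injective linear map, so it is acyclic too.

(2) Two copies of an arc differ by a signed circuit. Deleting $W\setminus W'$ from $\M[W]$ gives $\M[W']$, so we may apply (C1) with a copy of $\vec f$ that lies in $W'$.

(3) A renumbering is an isomorphism of triples, and the definition of $\BBY$ respects isomorphisms.

(4) Suppose that $\beta(\bar B)$ contains $\theta\vec e$, where $\theta\in\{+,-\}$. The orientations of the two bases agree outside $\{e_j,e_l\}$. Relative to $(\vec e_j,\vec e_l)$, their signs are $(\theta,-)$ and $(+,\theta)$. So exactly one copy of $-\vec e$ is reversed, and Theorem~\ref{thm:BBY} applies.
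\end{proof}

\subsection{Matroids with at Most Three Elements}

\begin{lemma}\label{lem:rankone}
Let $P$ be a connected component of rank one in a triple. There is a unique way to order and direct its elements as $\vec x_1,\dots,\vec x_n$ so that $\vec x_1+\dots+\vec x_n\in\sigma^*$ and $\vec x_j-\vec x_l\in\sigma$ for $j<l$.
\end{lemma}
\begin{proof}
The set $P$ is a cocircuit, so $\sigma^*$ determines the directions. Then $\sigma$ defines a tournament on $P$. If $\vec x-\vec y$, $\vec y-\vec z$, and $\vec z-\vec x$ all belonged to $\sigma$, then $\vec z-\vec y\notin\sigma$ would fit every basis containing $x$. Hence the tournament is transitive.
\end{proof}

The next lemma is the source of isomorphism invariance.

\begin{lemma}\label{lem:four}
Let $\N$ be a triple on $\{a,b,c,d\}$ whose matroid is a triangle with one doubled edge. Choose arcs so that $\vec a-\vec b$ and $\vec a-\vec c-\vec d$ are signed circuits. If $\Gamma$ is weakly consistent, then the substitution $\vec a\mapsto\vec b$ carries $\Gamma_{\N\setminus b}$ to $\Gamma_{\N\setminus a}$, and the substitution $\vec c\mapsto\vec d$ carries $\Gamma_{\N/d}$ to $\Gamma_{\N/c}$.
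\end{lemma}
\begin{proof}
The vectors $\vec c-\vec d$ and $\vec a+\vec b+\vec c$ are signed cocircuits. So the sandpile group is $\Z/5\Z$, with $[\vec c]=[\vec d]=1$ and $[\vec a]=[\vec b]=2$.

No arc on $b$ sends $\{a,c\}$ to $\{a,d\}$, because contracting $a$ makes $b$ a loop. No arc on $c$ sends $\{a,c\}$ to $\{b,c\}$, because deleting $d$ makes $c$ a coloop. These arguments and their symmetric versions give numbers $\eta_a,\eta_b,\eta_c,\eta_d\in\{\pm1\}$ with
\[\{x,c\}\step{\eta_x\vec c}\{x,d\}\quad(x=a,b),\qquad \{a,y\}\step{\eta_y\vec a}\{b,y\}\quad(y=c,d).\]
The two routes from $\{a,c\}$ to $\{b,d\}$ give $\eta_a-\eta_b\equiv2(\eta_c-\eta_d)\pmod 5$. The left side lies in $\{0,\pm2\}$ and the right side in $\{0,\pm4\}$, so $\eta_a=\eta_b$ and $\eta_c=\eta_d$.

The displayed steps pass to the four minors in the statement. Each minor has sandpile group $\Z/3\Z$, and a simply transitive action of this group is determined by one step between distinct bases.
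\end{proof}

\begin{prop}\label{prop:small}
A weakly consistent algorithm $\Gamma$ agrees with exactly one of the four algorithms $\Gamma^{\epsilon,\epsilon^*}$ on all triples with at most three elements.
\end{prop}
\begin{proof}
If a matroid has at most two bases, there is only one simply transitive action. This leaves $U_{1,3}$ and $U_{2,3}$, which have two each.

We first show that $\Gamma$ respects isomorphisms between such triples. By passing through three unused labels, we can factor any isomorphism into ones that replace a single arc $\vec a$ by an arc $\vec b$ on a new label. For $U_{2,3}$, take the thickening with one extra copy of $a$. Name this copy $b$, and reorient it if necessary. The two given triples are its deletions of $b$ and of $a$, so Lemma~\ref{lem:four} applies. For $U_{1,3}$, dualize, perform the same construction, and dualize again. The four-element matroid is self-dual, so the second assertion of Lemma~\ref{lem:four} applies.

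Name the arcs of a triple on $U_{1,3}$ as in Lemma~\ref{lem:rankone}. Give an action the sign $+$ if $[\vec x_1]$ sends $\{x_1\}$ to $\{x_2\}$, and the sign $-$ otherwise. All these triples are isomorphic, so $\Gamma$ has the same sign on all of them. Negating $\sigma$ changes the list of arcs to $(\vec x_3,\vec x_2,\vec x_1)$, which reverses the sign of a given action. Negating $\sigma^*$ changes the list to $(-\vec x_3,-\vec x_2,-\vec x_1)$, which preserves the sign. Dually, $\Gamma$ has a single sign on $U_{2,3}$, for which the roles of $\sigma$ and $\sigma^*$ are exchanged. Hence the algorithms $\Gamma^{\epsilon,\epsilon^*}$ realize each pair of signs exactly once.
\end{proof}

\section{Characterizing the Action of an Arc on a Thickening}\label{sec:action}

Call a triple \emph{split} if all of its connected components have rank one. In this section and in Section~\ref{sec:technical}, we fix a weakly consistent algorithm $\Gamma$ and a loopless triple $\M$ of rank $r\ge2$. We assume the following.
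\begin{enumerate}
\item[(H1)] Every triple with at most three elements is good.
\item[(H2)] Every triple of rank less than $r$ is good.
\item[(H3)] Either $M$ is connected, or every split triple of rank $r$ is good.
\end{enumerate}
The letter $\Delta$ stands for either $\Gamma$ or $\BBY$. The goal of this section is Theorem~\ref{thm:cross}, which gives a large supply of steps shared by the two algorithms.

\subsection{Translation Rules}

Fix an integer $N>10$ such that
\begin{equation}\label{eq:N}
(N-10)^d>4^r\,|\mathbf B(M)|\,N^{d-1}\qquad\text{for }d\in\{r-1,r\}.
\end{equation}
We use the product Ramsey theorem \cite[Section 5.1]{GRS}. It says that, given $m_1,\dots,m_t$, an integer $n$, and a number of colors, there is an $R$ with the following property. Every coloring of $\prod_i\binom{[R]}{m_i}$ is constant on $\prod_i\binom{H_i}{m_i}$ for some $n$-element sets $H_1,\dots,H_t\subseteq[R]$.

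\begin{lemma}\label{lem:ramsey}
The labels $e_j$ with $0<|j|\le N$ can be chosen so that the following holds for sets of copies with indices in $\{-N,\dots,N\}$. Every renumbering that preserves the sign (negative, zero, or positive) of each index carries $\Gamma$-steps to $\Gamma$-steps.
\end{lemma}
\begin{proof}
Define the \emph{type} of a spanning set $W$ of copies by recording, for each $e$, its numbers of copies with negative, zero, and positive index. Two sets of the same type are related by a unique renumbering. Color $W$ by the action obtained when $\Gamma_{\M[W]}$ is transported to a fixed set of its type. Each type has finitely many possible colors, and there are finitely many types with all entries at most $N$.

Start with sufficiently many copies, and apply the product Ramsey theorem successively for each of these types. The $2|E|$ factors are the negative and the positive copies of each element. We are left with $N$ copies in each factor, on which the color depends only on the type. Finally, reindex the surviving labels in order. This changes no triple, since a thickening depends only on the labels and their order.
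\end{proof}

We fix such labels from now on, and use only indices in $\{-N,\dots,N\}$.

\begin{lemma}\label{lem:gap}
Suppose that the positive copies of $e$ in $W$ are $e_1,\dots,e_m$. Let $B\step{\vec f}B'$ be a $\Delta$-step in $\M[W]$ with $e_j\in B$ and $e_l\in B'$, where $1<j<m$ and $l\ge1$. Then $|l-j|\le1$.
\end{lemma}
\begin{proof}
Suppose that $l\ge j+2$. Delete either $e_{j+1}$ or $e_1$, and renumber the remaining positive copies as $e_1,\dots,e_{m-1}$. By Lemmas~\ref{lem:thick} and~\ref{lem:ramsey}, we obtain two steps in the same triple, with the same arc and the same end. One starts at a basis containing $e_j$ and the other at a basis containing $e_{j-1}$. This is impossible, since group elements act injectively. If $l\le j-2$, argue in the same way by deleting either $e_{j-1}$ or $e_m$.
\end{proof}

\begin{defn}
A \emph{frame} is a pair $(I,Z)$ of the following kind. The set $I\subseteq E$ is independent and has size $r-1$ or $r$. The set $Z$ consists of copies with indices in $\{0,1,2\}$, contains no positive copy of an element of $I$, and spans together with $I$. For $k\in[N]^I$, put
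\[\M(Z,k):=\M\bigl[Z\cup\{i_j: i\in I,\ 1\le j\le k_i\}\bigr].\]
\end{defn}

A basis of $\M(Z,k)$ that contains a positive copy of every $i\in I$ has the form
\[(T,p):=T\cup\{i_{p_i}:i\in I\},\qquad p\in\textstyle\prod_{i\in I}[k_i].\]
If $|I|=r$, then $T=\emptyset$. If $|I|=r-1$, then $T$ is a single element of the set $D$ of elements of $Z$ not spanned by $I$. We write $\uu_i$ for the unit vectors of $\Z^I$, and $\mathbf 3$, $\mathbf 5$, and so on for constant vectors.

\begin{lemma}\label{lem:rule}
Fix a frame, a set $T$ as above, and an arc $\vec f$ of $M$ such that $f$ lies in $I$ or has a copy in $Z$. There are a set $T'$ and a vector $s\in\{-1,0,1\}^I$ such that
\[(T,p)\step{\vec f}(T',p+s)\]
is a $\Delta$-step in $\M(Z,k)$ whenever $k\in[5]^I$ and $p,\,p+s\in\prod_i[k_i]$.
\end{lemma}
\begin{proof}
First take every $k_i$ equal to $N$. At most $4^r|\mathbf B(M)|N^{|I|-1}$ bases fail to contain a positive copy of every $i\in I$. Indeed, to lift a basis of $M$, we replace each element either by one of at most three copies in $Z$ or by one of $N$ copies outside $Z$. For the bases in question, the second option is used at most $|I|-1$ times.

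By \eqref{eq:N} and injectivity, there is a step $(T,q)\step{\vec f}(T',q+s)$ with $q\in\{6,\dots,N-5\}^I$. Lemma~\ref{lem:gap} gives $s\in\{-1,0,1\}^I$. Now let $k$ and $p$ be as in the statement. Among the positive copies of each $i\in I$, keep those with indices $q_i-p_i+1,\dots,q_i-p_i+k_i$, and renumber them $1,\dots,k_i$. This produces the required step.
\end{proof}

We express the conclusion by saying that $\Delta$ has the \emph{rule} $T\rul{\vec f}(T',s)$. The rule is unique, and it can be read off from the step starting at any one basis $(T,p)$ of $\M(Z,\mathbf 5)$ with $p\in\{2,3,4\}^I$. By Lemma~\ref{lem:thick}(2), a rule remains valid when $Z$ is made smaller, provided that $T$, $T'$, and a copy of $f$ remain.

\begin{lemma}\label{lem:twin}
In a frame with $|I|=r$, both algorithms have the rule $\emptyset\rul{\vec i}(\emptyset,\uu_i)$ for every $i\in I$.
\end{lemma}
\begin{proof}
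For $\BBY$ this is Lemma~\ref{lem:thick}(4). Let $\emptyset\rul{\vec i}(\emptyset,s)$ be the rule of $\Gamma$, and choose $h\in I\setminus i$. If $s_h=0$, then the steps of both algorithms starting at $(\emptyset,\mathbf 3)$ keep $h_3$. Contracting this element gives $s=\uu_i$, by (H2) and Lemma~\ref{lem:compare}.

Suppose that $s_h\ne0$, and pass to the frame $(I,\emptyset)$. In $\M(\emptyset,k)$ the copies of $i$ form a cocircuit, so $k_i[\vec i]=0$. Set all entries of $k$ other than $k_i$ equal to $5$. If $s_i=0$, then taking $k_i=1$ gives $s=0$, a contradiction. If $s_i\ne0$, take $k_i=3$ and $p=\mathbf 3-\uu_i$. Since $3[\vec i]=0$, we have steps
\[(\emptyset,p-s)\step{\vec i}(\emptyset,p)\step{\vec i}(\emptyset,p+s)\step{\vec i}(\emptyset,p-s).\]
The last step exchanges $h_2$ and $h_4$, which contradicts Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Characterization of the Rules Across a Hyperplane}

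Now let $(I,Z)$ be a frame with $|I|=r-1$. Call $x\in D$ \emph{straight} if both algorithms have the rule $x\rul{\vec i}(x,\uu_i)$ for every $i\in I$. Every element $a_1\in D$ of index $1$ is straight. To see this, apply Lemma~\ref{lem:twin} to the frame $(I\cup a,Z\setminus\{a_1,a_2\})$, with $k_a=|Z\cap\{a_1,a_2\}|$.

The set $D$ is a cocircuit of $\M(Z,k)$. Choose one of the two signed cocircuits on it, and write it as $\sum_{x\in D}\vec d_x$, where $\vec d_x$ is an arc on $x$. For $x,y\in D$, we have a relation
\begin{equation}\label{eq:circuit}
[\vec d_y]=[\vec d_x]+\sum_{i\in I}c_i[\vec i],\qquad c\in\{-1,0,1\}^I.
\end{equation}
Here $c=0$ if $x=y$. Otherwise $c$ is defined by the fundamental circuit $\vec d_y-\vec d_x-\sum_ic_i\vec i_3$ of $y$ with respect to $(x,\mathbf 3)$, in which the coefficient of $\vec d_x$ is forced by orthogonality.

For $J\subseteq I$, let $\N_J$ be obtained from $\M(Z,\mathbf 5)$ by contracting $h_3$ and deleting all other copies of $h$, for each $h\in J$. Relation \eqref{eq:circuit} holds in $\N_J$ with the terms indexed by $J$ omitted. The triple $\N_I$ has rank one, so it is good, and its bases are the elements of $D$. In its sandpile group, the classes $[\vec d_x]$ are all equal to one generator. Let $\pi$ be the permutation of $D$ by which this generator acts. It is a single cycle, and the opposite choice of signed cocircuit replaces it by $\pi^{-1}$.

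Call a rule $x\rul{\vec d_x}(y,s)$ \emph{twisted} if $x$ and $y$ are distinct parallel elements and $s\ne0$. The algorithm $\BBY$ has no twisted rule, since such a rule would violate (C3) after deleting $Z\setminus\{x,y\}$.

\begin{lemma}\label{lem:cross}
Let $x\in D$ be straight, and suppose that the rule $x\rul{\vec d_x}(y,s)$ of $\Gamma$ is not twisted. Then $\BBY$ has the same rule, $y=\pi(x)$, and $y$ is straight.
\end{lemma}
\begin{proof}
In the first three steps, $x\rul{\vec d_x}(y,s)$ denotes the rule of either algorithm $\Delta$, and $c$ is as in \eqref{eq:circuit}.

\medskip\noindent\textbf{Step 1:} \emph{$\Delta$ has the rules $y\rul{\vec i}(y,\uu_i)$ for $i\in I$, and the rule $x\rul{\vec d_y}(y,s+c)$.}

Apply $[\vec i]$ and $[\vec d_x]$ to $(x,\mathbf 3)$ in both orders. Since $x$ is straight, we get $(y,\mathbf 3+s)\step{\vec i}(y,\mathbf 3+s+\uu_i)$, which gives the first rules. Using these rules and \eqref{eq:circuit}, we get $(x,\mathbf 3)\step{\vec d_y}(y,\mathbf 3+s+c)$. All the points involved lie in $[5]^I$. This gives the last rule, and in particular $s+c\in\{-1,0,1\}^I$.

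\medskip\noindent\textbf{Step 2:} \emph{For every $i\in I$, we have $s_i=0$ or $s_i+c_i=0$.}

If $y=x$, then deleting $Z\setminus x$ makes $x$ a coloop, so $s=0$. If $y\ne x$ and $c=0$, then $x$ and $y$ are parallel, so $s=0$ because the rule is not twisted.

Suppose that $c\ne0$. If $c_i\ne0$, then $s_i$ and $s_i+c_i$ are consecutive members of $\{-1,0,1\}$, so one of them is zero. If $c_i=0$, choose $h$ with $c_h\ne0$. By the previous case, one of the two steps from $(x,\mathbf 3)$ with arcs $\vec d_x$ and $\vec d_y$ keeps $h_3$. Delete $Z\setminus\{x,y\}$ and contract $h_3$. By (H2), this step becomes a $\BBY$-step. The copies of $i$ now form a connected component containing neither $x$ nor $y$, so (C3) for $\BBY$ gives $s_i=0$.

\medskip\noindent\textbf{Step 3:} \emph{For every $J\subseteq I$, the following are $\Delta$-steps in $\N_J$:}
\[(y,p)\step{\vec i}(y,p+\uu_i),\qquad (x,\mathbf 3)\step{\vec d_x}(y,\mathbf 3+s),\qquad (x,\mathbf 3)\step{\vec d_y}(y,\mathbf 3+s+c).\]
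\emph{Here all vectors are restricted to $I\setminus J$, and $i\in I\setminus J$ and $p,\,p+\uu_i\in[5]^{I\setminus J}$ are arbitrary.}

For $J=\emptyset$ this is Step 1. When we pass from $J$ to $J\cup h$, the steps of the first kind with $i\ne h$ and $p_h=3$ survive by (C1) and (C2). By Step 2, one of the other two steps has $h_3$ at both ends, so it survives too. The remaining step follows from the surviving ones by \eqref{eq:circuit} in $\N_{J\cup h}$.

\medskip\noindent\textbf{Step 4:} \emph{The two algorithms have the same $y$ and the same $s$.}

Step 3 with $J=I$ gives $y=\pi(x)$ for both algorithms. So they have the same $c$, and $y$ is straight by Step 1. Suppose that their values of $s_i$ differ. By Step 2, we have $c_i\ne0$, and the two values are $0$ and $-c_i$. Apply Step 3 with $J=I\setminus i$, and then delete everything except the circuit $\{i_3,x,y\}$. In one algorithm $[\vec d_x]$ sends $\{i_3,x\}$ to $\{i_3,y\}$, and in the other $[\vec d_y]$ does. By (H1), we get $[\vec d_x]=[\vec d_y]$, and hence $[\vec i]=0$. This is a contradiction, since every arc of $U_{2,3}$ generates its sandpile group $\Z/3\Z$.
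\end{proof}

\begin{thm}\label{thm:cross}
Let $(I,Z)$ be a frame with $|I|=r-1$, such that $e_1\in Z$ for every $e\in E\setminus I$. Then every $x\in D$ is straight, and the two algorithms share a rule of the form $x\rul{\vec d_x}(\pi(x),s)$.
\end{thm}
\begin{proof}
The set $D$ contains an element of index $1$, which is straight. We apply Lemma~\ref{lem:cross} repeatedly along the cycle $\pi$. It therefore suffices to show that $\Gamma$ has no twisted rule $x\rul{\vec d_x}(y,s)$.

Such a rule would give a $\Gamma$-step
\begin{equation}\label{eq:twist}
(x,\mathbf 3)\step{\vec d_x}(y,\mathbf 3+s)
\end{equation}
in $\M(Z',\mathbf 5)$ for every $Z'$ with $\{x,y\}\subseteq Z'\subseteq Z$. Since $\BBY$ has no twisted rule in any frame, it is enough to find one $Z'$ for which \eqref{eq:twist} is a $\BBY$-step. If all split triples of rank $r$ are good, take $Z'=\{x,y\}$.

Otherwise $M$ is connected, by (H3). A cocircuit of rank one would be a connected component of $M$, which is impossible because $r\ge2$. So $D$ contains an element $z$ of index $1$ that is not in the parallel class of $x$ and $y$. Take $Z'=\{x,y,z\}$. In the frame $(I,Z')$, the element $z$ is straight, and no rule starting at $z$ is twisted. Apply Lemma~\ref{lem:cross} to $z$ in this frame, once for each choice of signed cocircuit. The two corresponding $3$-cycles send $z$ to $x$ and to $y$. Hence $x$ and $y$ are straight in this frame, and the algorithms share a rule from $z$ to $x$ and a rule from $z$ to $y$. It follows that all bases $(w,p)$ with $w\in Z'$ and $p\in[5]^I$ are equivalent under $\approx$. Thus \eqref{eq:twist} is a $\BBY$-step in $\M(Z',\mathbf 5)$.
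\end{proof}

\section{A Proof of Uniqueness}\label{sec:proof}

\subsection{Proof of Two Technical Lemmas}\label{sec:technical}

We keep the assumptions and the labels of Section~\ref{sec:action}. We first show that certain thickenings of $\M$ are good, and then remove the extra copies. For $L\subseteq E$, put
\[W_L:=\{e_1,e_2:e\in E\}\cup\{e_0:e\in L\}.\]

\begin{lemma}\label{lem:good}
For every $L\subseteq E$, the triple $\M[W_L]$ is good.
\end{lemma}
\begin{proof}
We use induction on $|L|$.

First consider the bases with at most one original element. For an independent set $I$ of size $r-1$, put $Z=W_L\setminus\{i_1,i_2:i\in I\}$, so that $\M[W_L]=\M(Z,\mathbf 2)$. Let $\mathbf B_I$ be the set of bases $(x,p)$ with $x\in D$ and $p\in[2]^I$. Every vector in $\{-1,0,1\}^I$ is a difference of two points of $[2]^I$. So Theorem~\ref{thm:cross} shows that $\mathbf B_I$ lies in a single $\approx$-class.

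Lift each basis of $M$ using the copies of index $1$. If two bases differ by one exchange, then their lifts lie in a common $\mathbf B_I$. The basis exchange graph is connected, so all these lifts lie in one class, which we call the \emph{main class}. Every $\mathbf B_I$ contains such a lift, and every basis with at most one original element lies in some $\mathbf B_I$. So all of these bases lie in the main class.

We treat the other bases by a second induction, on the number of original elements. Let $B$ contain distinct original elements $a_0$ and $b_0$. The bases $B_a:=(B\setminus a_0)\cup a_1$ and $B_b:=(B\setminus b_0)\cup b_1$ lie in the main class. By Lemma~\ref{lem:thick}(4), there are $\BBY$-steps
\[B_a\step{-\vec a}B\qquad\text{and}\qquad B_b\step{-\vec b}B.\]
Since $B_a\approx B_b$, the element $[\vec b]-[\vec a]$ sends $B_a$ to $B_b$ under $\Gamma$ as well. So there is a single basis $X$ with $\Gamma$-steps
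\[B_a\step{-\vec a}X\qquad\text{and}\qquad B_b\step{-\vec b}X.\]
It suffices to show that $X=B$. If $b_0\in X$, then $b_0\in B_a\cap X\cap B$, and contracting $b_0$ gives $X=B$ by (H2) and Lemma~\ref{lem:compare}. The case $a_0\in X$ is symmetric.

Suppose that $X$ contains neither $a_0$ nor $b_0$. Then $B_a\step{-\vec a}X$ passes to $\M[W_{L\setminus a}]$, where it is a $\BBY$-step by the induction on $|L|$. Let $B\step{-\vec a}Y$ be the $\BBY$-step in $\M[W_L]$. If $Y$ contained $a_0$ or $a_1$, then $B$ would contain $a_1$ or $a_2$ by Lemma~\ref{lem:thick}(4). So $Y$ contains neither. Deleting $a_1$ and renumbering $a_0$ as $a_1$ now gives the $\BBY$-step $B_a\step{-\vec a}Y$ in $\M[W_{L\setminus a}]$. Hence $X=Y$.

Thus $[-\vec a]$ sends $B$ to $X$ in the BBY action on $\M[W_L]$. By symmetry, so does $[-\vec b]$. This gives $[\vec a]=[\vec b]$ and therefore $B_a=B_b$, a contradiction.
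\end{proof}

\begin{lemma}\label{lem:descent}
The triple $\M$ is good.
\end{lemma}
\begin{proof}
Consider the sets $W$ in which the indices of the copies of each element form one of the sets $\{0\}$, $\{0,1,2\}$, or $\{-2,-1,0\}$. We show that every such $\M[W]$ is good, by induction on the number of elements with index set $\{0\}$. The last case is $\M$ itself.

For any element $e$, we may replace $\vec e$ by $-\vec e$ and negate the indices of its copies. This changes no triple and preserves the conclusion of Lemma~\ref{lem:ramsey}. So the base case follows from Lemma~\ref{lem:good} with $L=E$.

Now suppose that $g_0$ is the only copy of $g$ in $W$. By induction, the sets $W^+=W\cup\{g_1,g_2\}$ and $W^-=W\cup\{g_{-2},g_{-1}\}$ give good triples. Let $B$ be a basis of $\M[W]$, and let $\vec f$ be an arc of $M$ with $f\ne g$. Such arcs generate the sandpile group of $\M[W]$, because $g_0$ lies in a cocircuit. We must show that $[\vec f]$ sends $B$ to the same basis in both actions.

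\medskip\noindent\textbf{Case 1:} $g_0\notin B$.

Let $B\step{\vec f}Y^\pm$ be the common step of the two algorithms in $\M[W^\pm]$. We claim that $g_1\notin Y^+$. Otherwise, delete either $g_0$ or $g_2$, and renumber the two remaining copies as $g_0,g_1$. This gives two $\BBY$-steps with the same start and arc but different ends.

By Lemma~\ref{lem:thick}(3), if $g_2\in Y^+$ then $g_0\in Y^-$. So at least one of $Y^+$ and $Y^-$ is contained in $W$. The corresponding step passes to $\M[W]$ for both algorithms.

\medskip\noindent\textbf{Case 2:} $g_0\in B$.

Let $X$ and $Y$ be the images of $B$ under $[\vec f]$ in the two actions on $\M[W]$. If both contain $g_0$, then $X=Y$ by (H2) and Lemma~\ref{lem:compare}. Otherwise, say that $g_0\notin X$. By Case 1, the element $[-\vec f]$ sends $X$ to $B$ in both actions, so again $X=Y$.
\end{proof}

\subsection{Proving the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
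Theorem~\ref{thm:DMTY} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial. The four algorithms are distinct by Proposition~\ref{prop:small}.

Let $\Gamma$ be weakly consistent, and take $\epsilon,\epsilon^*$ from Proposition~\ref{prop:small}. Replace $\Gamma$ by the weakly consistent algorithm $(M,\sigma,\sigma^*)\mapsto\Gamma_{(M,\epsilon\sigma,\epsilon^*\sigma^*)}$. Then (H1) holds, and we must show that every triple is good. We use induction on the rank $r$. There is nothing to prove for $r=0$.

If $r=1$, the sandpile group has a generator that is the class of an arc on each nonloop. Given a basis $\{f\}$, represent this generator by an arc on $f$. The basis and its two images involve at most three elements, so the images are equal by (H1) and Lemma~\ref{lem:compare}.

Now let $r\ge2$, so that (H2) holds by induction. We treat the triples of rank $r$ in three stages.

\medskip\noindent\textbf{Connected triples.} These are loopless and satisfy (H3), so they are good by Lemma~\ref{lem:descent}.

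\medskip\noindent\textbf{Split triples.} Let $\mathcal P$ be split. Let $\mathcal C$ be the triple on $U_{r,r+1}$ with ground set $I\cup z$, where $I$ is linearly ordered, given by
\[\sigma=\Bigl\{\vec z-\sum_{i\in I}\vec i\Bigr\},\qquad \sigma^*=\{\vec i+\vec z:i\in I\}\cup\{\vec i-\vec h: i,h\in I,\ i<h\}.\]
Both signatures are acyclic. For $\sigma^*$, use a functional that vanishes on $\vec z$ and is positive and decreasing on $I$. By Lemma~\ref{lem:rankone}, $\mathcal P$ is isomorphic to a thickening of $\mathcal C\setminus z$. Hence $\mathcal P=\mathcal Q\setminus z$ for a triple $\mathcal Q$ isomorphic to a thickening of $\mathcal C$, where we take $z$ to be a label not used by $\mathcal P$.

The triple $\mathcal Q$ is connected and has rank $r$, so it is good. The steps of Lemma~\ref{lem:thick}(4) connect all bases of $\mathcal Q$ that avoid $z$. By (C1), these steps pass to $\mathcal P$ for both algorithms. So $\mathcal P$ is good.

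\medskip\noindent\textbf{All triples.} Assumption (H3) now holds for every loopless triple of rank $r$, so all of these are good by Lemma~\ref{lem:descent}. In an arbitrary triple, the arcs on nonloops generate the sandpile group. For such an arc, apply Lemma~\ref{lem:compare} and delete all loops. This completes the induction.
\end{proof}

\section{Open Questions}\label{sec:further}

Some hypothesis on the class $\mathbf M$ is necessary in Theorem~\ref{thm:main}. For example, on the class of matroids with at most three elements, the action on each triple can be chosen independently without violating consistency. Our proof determines the action on a matroid from the actions on much larger ones, so it does not answer the following local version of the problem.

\begin{question}
Suppose that a consistent algorithm is defined only on the minors of one triple $\M$, and that it agrees with $\BBY$ on the minors with at most three elements. Must it agree with $\BBY$ on $\M$?
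\end{question}

Baker, Ding, and Kim \cite{BDK} constructed BBY actions for regular orthogonal matroids, including a canonical action on the spanning quasi-trees of a ribbon graph.

\begin{question}
Can those actions be characterized by analogues of \textup{(C1)} and \textup{(C2)}?
\end{question}

\end{document}
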